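\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
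\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\title[Rings of Mandelstam invariants]{Linear bases and Stanley decompositions for rings of Mandelstam invariants in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lorentz-invariant polynomials in the momenta of $n+1$ particles in $k$ dimensions are generated by the Mandelstam variables, which for $k<n$ are tied together by Gram determinants.
Explicit linear bases of this ring have been available in low dimensions, by spinor methods, and when there is at most one Gram relation.
We give a basis for every dimension $k\geq 3$, every $n\geq 2$, and all masses.

We first construct a standard monomial theory for the orthogonal group acting on null vectors.
It covers all modules of covariants and needs no stable range.
The standard monomials are products of minors built from the upper triangular half of the Gram matrix, and they are indexed by families of lattice paths.
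We then show that, for invariants, all but one of the minors can be traded for an ordinary monomial whose graph avoids certain crossings.
This yields a Stanley decomposition in the Mandelstam variables and a positive formula for the Hilbert--Poincar\'e series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The paper falls into two parts.
Sections~\ref{sec:paths}--\ref{sec:bases} develop a standard monomial theory for the covariants of several null vectors.
Section~\ref{sec:Stanley} applies it to the invariants of particles whose momenta lie on their mass shells and sum to zero.
Below we describe the problem and the earlier work on it, marking what is new in each part.

\subsection{Mandelstam invariants}

Let $V$ be a complex vector space of dimension $k\geq 3$ with a nondegenerate symmetric bilinear form $\langle\;,\;\rangle$, and let $n\geq 2$.
For vectors $v_i\in V$, put $s_{ij}\coloneqq\langle v_i,v_j\rangle$.
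Given squared masses $m=(m_1,\ldots,m_{n+1})\in\C^{n+1}$, define
\[
\cK_m\coloneqq\C[V^{n+1}]\big/\big(v_1+\cdots+v_{n+1},\; s_{11}-m_1,\;\ldots,\; s_{n+1,n+1}-m_{n+1}\big).
\]
The \emph{ring of Mandelstam invariants} is $\cK_m^{\O(V)}$.
After eliminating $v_{n+1}$ and then $s_{12}$, Weyl's fundamental theorems~\cite{Weyl} show that it is generated by the $s_{ij}$ with $(i,j)$ in the set of \emph{arcs}
\[
\cA\coloneqq\{(i,j)\mid 1\leq i<j\leq n,\ j\geq 3\}.
\]
The relations are the $(k+1)$-minors of the $n\times n$ Gram matrix.
There are none if $k\geq n$, and there is one if $k=n-1$.
The problem we address is to write down a linear basis in general.

In effective field theory this is the problem of finding an \emph{operator basis} for distinguishable scalar fields.
Henning, Lu, Melia and Murayama~\cite{HLMM} put it in the form above and gave an integral formula for the Hilbert series.
They construct bases degree by degree, with the Gram conditions imposed by numerical evaluation.
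For massless particles in four dimensions, Henning and Melia~\cite{HM} obtained a basis indexed by Young tableaux; their method rests on spinor-helicity variables, which are special to low dimensions.
The defining ideal and the dimension of the massless Mandelstam variety are studied in~\cite{RSS}.
To our knowledge, no explicit basis has been given for general $k$ and $n$.

The difficulty lies in the mass shell conditions.
For unconstrained vectors one has the standard monomials of De Concini and Procesi~\cite{DP} and the Gr\"obner basis of Conca~\cite{Conca}.
The diagonal entries $s_{ii}$ occur in the leading terms of those theories, however, so one cannot simply set them equal to constants.

\noindent\emph{\textbf{New results:}}
Theorem~\ref{thm:main} gives a basis of $\cK_m^{\O(V)}$ which is the same for all $m$.
Each basis element has the form
\[
\Delta_\pi\cdot\prod_{(i,j)\in G}s_{ij}.
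\]
Here $\Delta_\pi$ is one minor of the strictly upper triangular part of the Gram matrix, labeled by a lattice path $\pi$, and $G$ is a multigraph whose crossings are bounded by the heights of $\pi$ and of its mirror image in the line of height $k/2$.
Corollary~\ref{cor:Stanley} records the resulting Stanley decomposition and Hilbert--Poincar\'e series.
We treat distinguishable particles without spin.
We do not address the further passage to permutation invariants, which identical particles require.

\subsection{Modules of covariants}

The full $\O(V)$-module $\cK_0$ is also of interest.
De Mello Koch and Ramgoolam~\cite{dMKR} identify it with the space of conformal primaries in the $(n+1)$-fold tensor power of the free scalar field, and they give algorithms for constructing these.

The coordinate ring of the null cone is the sum of the spaces of spherical harmonics.
Multiplicities in its tensor powers therefore follow from the Pieri rules of Sundaram~\cite{Sundaram} and Okada~\cite{Okada}, and we claim no novelty for those numbers.
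Explicit highest weight vectors for iterated Pieri rules were found by Kim and Lee~\cite{KL} and by Howe, Kim and Lee~\cite{HKL}.
We take from them the idea of cutting a pattern of partitions into columns and attaching a determinant to each column.
Their results for $\O(V)$ assume a stable range, in which $k$ is large compared with the number of vectors and no Gram relations occur.

\noindent\emph{\textbf{New results:}}
Theorem~\ref{thm:null} gives a basis of standard monomials for every module of covariants of $n$ null vectors, with no condition relating $k$ and $n$.
Theorem~\ref{thm:covariants} does the same for $\cK_m$.
The dimension $k$ enters only through the two inequalities of Definition~\ref{def:standard}.

\section{Lattice paths and crossings}
\label{sec:paths}

\subsection{Paths and families}

A \emph{path} $\pi$ is a pair $(I,J)$ of subsets of $\{1,\ldots,n\}$, read as follows.
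We start at height $0$.
At each time $c=1,\ldots,n$ we first step down if $c\in J$, and then step up if $c\in I$.
The heights in the middle and at the end of time $c$ are
\[
g_c(\pi)\coloneqq\#(I\cap[1,c-1])-\#(J\cap[1,c]),\qquad
h_c(\pi)\coloneqq\#(I\cap[1,c])-\#(J\cap[1,c]),
\]
and we require $g_c(\pi)\geq 0$ for all $c$.
The path is \emph{level} at $c$ if $c\notin I\cup J$.
It \emph{dips} at $c$ from height $h_c(\pi)$ if $c\in I\cap J$.
It is \emph{closed} if $h_n(\pi)=0$, \emph{trivial} if $I=J=\varnothing$, and \emph{reduced} if $2\notin J$.

Write $\pi\geq\rho$ if $g_c(\pi)\geq g_c(\rho)$ and $h_c(\pi)\geq h_c(\rho)$ for all $c$.
A \emph{family} is a sequence of paths $\Pi=(\pi_1\geq\pi_2\geq\cdots)$, all but finitely many of them trivial.
We omit trailing trivial paths from the notation.
A family is closed, or reduced, if all of its paths are.

Let $\la'_j$ denote the length of the $j$th column of a partition $\la$.
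Given a family $\Pi$, let $\la^c$ and $\mu^c$ be the partitions whose $j$th columns have lengths $h_c(\pi_j)$ and $g_c(\pi_j)$.
Call $\mu$ a \emph{link} from $\la$ to $\nu$ if both $\la/\mu$ and $\nu/\mu$ are horizontal strips.
Then a family is the same thing as a sequence
\[
\varnothing=\la^0\supseteq\mu^1\subseteq\la^1\supseteq\mu^2\subseteq\cdots\supseteq\mu^n\subseteq\la^n
\]
in which $\mu^c$ is a link from $\la^{c-1}$ to $\la^c$.
We call $\la^n$ the \emph{shape} of $\Pi$.

\begin{dfn}
\label{def:standard}
A family is \emph{standard} if the following hold for every $c$:
\begin{enumerate}
\item[(i)] $h_c(\pi_1)+h_c(\pi_2)\leq k$;
\item[(ii)] if some path of the family dips at $c$ from a height $\geq k/2$, then $g_c(\pi_1)+g_c(\pi_2)\leq k-2$.
\end{enumerate}
\end{dfn}

In particular, a single path is standard if it stays at heights $\leq k$ and never dips from height $k$.
A partition $\la$ is \emph{admissible} if $\la'_1+\la'_2\leq k$, so (i) says that every $\la^c$ is admissible.
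Condition (ii) concerns one link at a time, and we call a link between admissible partitions \emph{standard} if it satisfies (ii).
There are two ways for the condition to come into play:
\begin{enumerate}
\item[(a)] A dip from a height $h>k/2$ can occur only in the first column.
Such a link $\mu$ is standard if and only if $\mu'_2<k-h$.
\item[(b)] Let $k=2r$, and suppose that some column dips from height $r$.
Then $\la'_1=\nu'_1=r$, and $\mu$ is standard if and only if $\mu_r=0$, that is, if and only if the first column dips.
\end{enumerate}

\subsection{Forbidden crossings}

For $a\leq b$, a \emph{$t$-crossing over $(a,b)$} is a set of arcs $(i_1,j_1),\ldots,(i_t,j_t)\in\cA$ such that
\[
i_1<\cdots<i_t\leq a\qquad\text{and}\qquad b\leq j_1<\cdots<j_t.
\]

\begin{dfn}
\label{def:Gamma}
Let $\pi$ be a standard closed path, with heights $g_c$ and $h_c$.
Let $\cL(\pi)$ consist of the following triples $(a,b;t)$, for $1\leq c\leq n-1$:
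\begin{alignat*}{2}
&\text{(L1)}\quad (c,\,c+1;\ 1+\min\{h_c,\,k-h_c\}); && \\
&\text{(L2)}\quad (c-1,\,c+1;\ 1+g_c); && \\
&\text{(L3)}\quad (c-1,\,c+1;\ k-h_c), &\qquad& \text{if $\pi$ dips at $c$ and $h_c>k/2$};\\
&\text{(L4)}\quad (c,\,c;\ 1+k/2), && \text{if $\pi$ is level at $c$ and $h_c=k/2$}.
\end{alignat*}
Let $\Gamma_\pi$ be the simplicial complex of all subsets of $\cA$ that contain no $t$-crossing over $(a,b)$ for any $(a,b;t)\in\cL(\pi)$.
\end{dfn}

The same triples decide which paths may lie under $\pi$.
For a path $\rho=(I,J)$, put
\[
d_{ab}(\rho)\coloneqq\#(I\cap[1,a])-\#(J\cap[1,b-1]).
\]
We say that a closed path $\rho$ is \emph{compatible} with $\pi$ if $d_{ab}(\rho)<t$ for all $(a,b;t)\in\cL(\pi)$.

\begin{lemma}
\label{lemma:compatible}
Let $\pi$ be a standard closed path and $(\rho_1\geq\rho_2\geq\cdots)$ a closed family.
Then $(\pi,\rho_1,\rho_2,\ldots)$ is a standard family if and only if every $\rho_j$ is compatible with $\pi$.
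\end{lemma}

\begin{proof}
We have $d_{c,c+1}(\rho)=h_c(\rho)$ and $d_{c-1,c+1}(\rho)=g_c(\rho)$.
So (L1) and (L2) say that $\pi\geq\rho_j$ and that (i) holds, and (L3) is the condition in (a).
Now let $\pi$ be level at $c$ at height $r=k/2$.
The number $d_{cc}(\rho)$ equals $h_{c-1}(\rho)+1$ if $c\in I$, and $h_{c-1}(\rho)$ otherwise.
Given (L1), it exceeds $r$ exactly when $\rho$ dips at $c$ from height $r$.
Hence (L4) is the condition in (b).
\end{proof}

\subsection{Ideals of minors}

Let $Z$ be the $n\times n$ matrix with entries $s_{ij}$ for $i<j$, and $0$ for $i\geq j$.
For a closed path $\pi=(I,J)$, put
\[
\Delta_\pi\coloneqq\det Z_{I,J},
\]
so that $\Delta_\pi=1$ for the trivial path.
Every nonzero minor of $Z$ arises in this way: a nonzero term of $\det Z_{I,J}$ matches each element of $J$ with a smaller element of $I$, so $(I,J)$ is a closed path.

Let $S$ be the polynomial ring in indeterminates $s_{ij}$, for $(i,j)\in\cA$.
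If $\pi$ is closed and reduced, then $\Delta_\pi\in S$.
Let $Z^{ab}$ be the submatrix of $Z$ with rows $\leq a$ and columns $\geq\max\{b,3\}$.
For a standard closed path $\pi$, let $\fa_\pi\subset S$ be the ideal generated by the $t$-minors of $Z^{ab}$, for all $(a,b;t)\in\cL(\pi)$.

\begin{lemma}
\label{lemma:ideal}
Each nonzero minor among the generators of $\fa_\pi$ equals $\Delta_\rho$ for a reduced closed path $\rho$ that is not compatible with $\pi$.
Conversely, $\Delta_\rho\in\fa_\pi$ for every such $\rho$.
\end{lemma}

\begin{proof}
A nonzero $t$-minor of $Z^{ab}$ is some $\Delta_\rho$ with $d_{ab}(\rho)=t$, which proves the first claim.

Conversely, let $\rho=(I,J)$ satisfy $d_{ab}(\rho)\geq t$ for some $(a,b;t)\in\cL(\pi)$.
Since $b\leq a+2$, the entries of $Z$ in rows $>a$ and columns $<b$ vanish.
Expand $\det Z_{I,J}$ along its columns $<b$.
Only rows $\leq a$ can be paired with these columns.
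Each complementary minor that contributes therefore has all its columns $\geq b$, and has $d_{ab}(\rho)$ rows $\leq a$.
Expanding it along $t$ of these rows shows that it lies in $\fa_\pi$.
\end{proof}

We use the following theorem.
It is due to Knutson and Miller~\cite[Thm.~B]{KM} for Schubert determinantal ideals, and to Knutson~\cite[\S7.2]{Knutson} for sums of them.
We have reversed the order of the columns.

\begin{prop}[Knutson--Miller, Knutson]
\label{prop:KM}
In a matrix of distinct indeterminates, choose several submatrices, each formed by some top rows and some rightmost columns, and choose a size of minors for each.
All of these minors together form a Gr\"obner basis, for any term order that selects the main diagonal term of every minor.
\end{prop}

Fix such a term order.
For a multiset $G$ of arcs, write $s^G\coloneqq\prod_{(i,j)\in G}s_{ij}$.

\begin{corollary}
\label{cor:GB}
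The minors that generate $\fa_\pi$ form a Gr\"obner basis.
The monomials outside the initial ideal are the $s^G$ for which the support of $G$ lies in $\Gamma_\pi$.
\end{corollary}

\begin{proof}
The only zero entry in any of the matrices $Z^{ab}$ is the southwest corner of $Z^{cc}$ in (L4).
Replace these corners by new indeterminates and apply Proposition~\ref{prop:KM}.
The minors in (L4) have size at least $2$, so the new indeterminates divide no leading term.
By Buchberger's criterion, we still have a Gr\"obner basis after adjoining them, and hence after setting them to zero.
The main diagonals of the $t$-minors of $Z^{ab}$ are exactly the $t$-crossings over $(a,b)$.
\end{proof}

\section{Representations of the orthogonal group}
\label{sec:reps}

\subsection{Weyl's construction and the branching rule}

Choose a basis $e_1,\ldots,e_k$ of $V$ such that $\langle e_a,e_b\rangle$ is $1$ if $a+b=k+1$, and $0$ otherwise.
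For $v=\sum x_ae_a$ we then have $\langle v,e_a\rangle=x_{k+1-a}$.
For a partition $\sigma$, put $T_\sigma\coloneqq\bigotimes_j\Wedge^{\sigma'_j}V$.
If $\sigma$ is admissible, let $U_\sigma\subseteq T_\sigma$ be the $\O(V)$-submodule generated by
\[
u_\sigma\coloneqq\bigotimes_j\,(e_1\wedge\cdots\wedge e_{\sigma'_j}).
\]
Write $\tau\preceq\sigma$ if $|\tau|<|\sigma|$, or if $|\tau|=|\sigma|$ and $\sigma$ dominates $\tau$.
In the latter case $\tau'_1\geq\sigma'_1$, and $\tau$ has no more columns than $\sigma$.

\begin{prop}
\label{prop:Weyl}\
\begin{enumerate}
\item The $U_\sigma$, for $\sigma$ admissible, form a complete list of the irreducible representations of $\O(V)$, without repetition.
\item For any partition $\sigma$, every irreducible constituent of $T_\sigma$ is some $U_\tau$ with $\tau\preceq\sigma$.
If $\sigma$ is admissible, then $U_\sigma$ occurs exactly once.
\item The restriction of $U_\sigma$ to the stabilizer $\O_{k-1}$ of a unit vector is multiplicity-free.
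Its constituents are labeled by the $\mu$ such that $\sigma/\mu$ is a horizontal strip and $\mu'_1+\mu'_2\leq k-1$.
\end{enumerate}
\end{prop}

Parts (1) and (2) are Weyl's theory of traceless tensors, combined with the Pieri rule for $\GL(V)$; see~\cite[Ch.~V]{Weyl} or~\cite[\S10.2]{GW}.
Part (3) is the classical branching rule, in the form given by Proctor~\cite{Proctor}.

Let $\pr_\sigma\colon T_\sigma\to U_\sigma$ be the equivariant projection.
Let $\ell_\sigma\in T_\sigma^*$ extract the coefficient of $u_\sigma$, with respect to the basis induced by the $e_a$.
We claim that
\begin{equation}
\label{eq:ell}
\ell_\sigma\circ\pr_\sigma=\ell_\sigma.
\end{equation}
Indeed, up to sign, $\ell_\sigma$ is the pairing with the image of $u_\sigma$ under the isometry $e_a\mapsto e_{k+1-a}$, and that image lies in $U_\sigma$.
The form on $T_\sigma$ is thus nonzero on $U_\sigma$, hence nondegenerate there.
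So $\ker\pr_\sigma=U_\sigma^\perp$, and $\ell_\sigma$ vanishes on it.

\subsection{An explicit Pieri rule for one null vector}

Let $Q\subset V$ be the null cone.
Since $k\geq 3$, the ring $\C[Q]=\C[V]/(\langle v,v\rangle)$ is a domain.
For admissible $\la$ and $\nu$, put
\[
\cM(\la,\nu)\coloneqq\big(\C[Q]\otimes\Hom(U_\la,U_\nu)\big)^{\O(V)}.
\]
On $\Wedge V$, let $\ep(v)$ be exterior multiplication by $v$, and let $\iota(v)$ be contraction with $\langle v,\cdot\,\rangle$.
We attach an operator to each of the four moves that a path can make:
\begin{equation}
\label{eq:steps}
\text{level: }1,\qquad\text{up: }\ep(v),\qquad\text{down: }\iota(v),\qquad\text{dip: }\ep(v)\iota(v).
\end{equation}
A link $\mu$ from $\la$ to $\nu$ prescribes one move for each column.
The tensor product of the corresponding operators is a map $L_\mu(v)\colon T_\la\to T_\nu$, and we set
\[
M_\mu\coloneqq\pr_\nu\circ L_\mu|_{U_\la}\in\cM(\la,\nu).
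\]
This element is homogeneous of degree $|\la|+|\nu|-2|\mu|$ in $v$.

\begin{prop}
\label{prop:Pieri}
The $M_\mu$, where $\mu$ ranges over the standard links from $\la$ to $\nu$, form a basis of $\cM(\la,\nu)$.
\end{prop}

\begin{proof}
We first count.
As $\O(V)$-modules, both $\C[Q]$ and the coordinate ring of the unit sphere $\O(V)/\O_{k-1}$ are isomorphic to the space of harmonic polynomials.
By Frobenius reciprocity, $\cM(\la,\nu)\cong\Hom_{\O_{k-1}}(U_\la,U_\nu)$.
By Proposition~\ref{prop:Weyl}(3), its dimension is the number of links with $\mu'_1+\mu'_2\leq k-1$.
So we must show that the nonstandard links are as numerous as the links with $\mu'_1+\mu'_2=k$.

By (a) and (b), a link of either kind can exist only if $\la'_1=\nu'_1=h$ and $\la'_2=\nu'_2=k-h$ for some $h\geq k/2$.
If $h>k/2$, then the nonstandard links are those with $(\mu'_1,\mu'_2)=(h-1,k-h)$, and the links of the second kind are those with $(\mu'_1,\mu'_2)=(h,k-h)$.
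If $h=k/2$, put $p=\min\{\la_h,\nu_h\}$.
The part $\mu_h$ then ranges over $0,\ldots,p$ independently of the other parts, and the two kinds are given by $1\leq\mu_h\leq p-1$ and by $2\leq\mu_h\leq p$.
In both cases, adding a box to row $h$ is a bijection from the first kind to the second.

It remains to prove linear independence.
By~\eqref{eq:ell}, the function $f_\mu\coloneqq\ell_\nu(M_\mu u_\la)\in\C[Q]$ is a product over the columns.
A level column contributes $1$, a step up to height $h$ contributes $\pm x_h$, and a step down from height $h$ contributes $\pm x_{k+1-h}$.
The operator $\ep(v)\iota(v)$ is the derivation induced by $w\mapsto\langle v,w\rangle v$, so a dip from height $h$ contributes
\[
q_h\coloneqq x_1x_k+x_2x_{k-1}+\cdots+x_hx_{k+1-h}.
\]
The up and down steps are determined by $\la$ and $\nu$.
The number of dips from height $h$ is $\delta_h\coloneqq\min\{\la_h,\nu_h\}-\mu_h$.
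Hence
\begin{equation}
\label{eq:f}
f_\mu=\pm\,x^\gamma\prod_h q_h^{\delta_h},
\end{equation}
where the monomial $x^\gamma$ does not depend on $\mu$.
On $Q$ we have $q_h+q_{k-h}=\langle v,v\rangle=0$.
The $q_h$ with $1\leq h<k/2$ are algebraically independent on $Q$, because they do not involve the one or two middle coordinates, and these can always be adjusted to make $v$ null.

\emph{Case 1: $\la'_1$ and $\nu'_1$ are not both equal to $k/2$.}
Then no column dips from height $k/2$, and no standard link dips from height $k$.
So~\eqref{eq:f} is $\pm x^\gamma$ times a monomial in the $q_h$ with $1\leq h<k/2$.
Since $\C[Q]$ is a domain, it suffices to show that this monomial determines the standard link $\mu$.
This is clear unless $\la'_1=\nu'_1=h$ with $k/2<h<k$.
In that case put $a=k-h$ and $p=\min\{\la_a,\nu_a\}$.
We must recover $\delta_h\in\{0,1\}$ from the exponent $\delta_a+\delta_h$ of $q_a$.
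Since $\mu'_1\geq h-1\geq a$, we have $\mu_a\geq 1$.
If $\delta_h=0$, the exponent is therefore at most $p-1$.
If $\delta_h=1$, then $\mu'_2<a$ by (a), so $\mu_a=1$ and the exponent equals $p$.

\emph{Case 2: $k=2r$ and $\la'_1=\nu'_1=r$.}
By (b), the standard links fall into two disjoint classes, those with $\mu_r=0$ and those with $\delta_r=0$.
Let $\theta\in\O(V)$ exchange $e_r$ and $e_{r+1}$ and fix the other basis vectors, and put $\tilde f_\mu\coloneqq\ell_\nu(M_\mu\theta u_\la)$.
Only the columns of $\la$ of height $r$ change their contribution.
Such a column now contributes $0$ if it is level, $\pm x_r$ if it steps down, and $x_r^2$ if it dips.
So $\tilde f_\mu=0$ in the second class.
In the first class, $\tilde f_\mu$ is, up to sign, a fixed monomial times $\prod_{h<r}q_h^{\delta_h}$, and these functions are linearly independent.
A linear relation among the $M_\mu$ can therefore involve only the second class.
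On that class the functions~\eqref{eq:f} are linearly independent.
\end{proof}

\section{Linear bases for modules of covariants}
\label{sec:bases}

\subsection{Null vectors}

Given a path $\pi$, start with $1\in\Wedge^0V$ and apply the operators~\eqref{eq:steps} in order, using the vector $v_c$ at time $c$.
The result is an equivariant polynomial map
\[
\phi_\pi\colon V^n\longrightarrow\Wedge^{h_n(\pi)}V.
\]
We extend the definition of $\Delta_\pi$ to paths $\pi=(I,J)$ that end at any height $h\leq k$.
Let $X$ be the $n\times k$ matrix whose $i$th row lists the coordinates of $v_i$, and put
\[
\Delta_\pi\coloneqq\det\big[\,Z_{I,J}\;\big|\;X_{I,\{1,\ldots,h\}}\,\big].
\]

\begin{lemma}
\label{lemma:minor}
The coefficient of $e_1\wedge\cdots\wedge e_h$ in $\phi_\pi$ is $\pm\Delta_\pi$.
\end{lemma}

\begin{proof}
Let $W$ have basis $w_1,\ldots,w_n$, and let $\alpha\colon\Wedge W\to\Wedge V$ be induced by $w_i\mapsto v_i$.
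Let $\eta_j$ be contraction with the functional $w_i\mapsto Z_{ij}$.
On the exterior algebra of $w_1,\ldots,w_{j-1}$ we have $\iota(v_j)\alpha=\alpha\eta_j$.
Moreover $\eta_j$ anticommutes with multiplication by $w_i$ whenever $i\geq j$.
Hence $\phi_\pi=\pm\alpha\big(\prod_{j\in J}\eta_j\cdot\bigwedge_{i\in I}w_i\big)$.
Taking the coefficient of $e_1\wedge\cdots\wedge e_h$ amounts to contracting further with the first $h$ columns of $X$, which gives the determinant.
\end{proof}

For a family $\Pi$ of admissible shape $\sigma$, define
\[
\phi_\Pi\coloneqq\pr_\sigma(\phi_{\pi_1}\otimes\phi_{\pi_2}\otimes\cdots)\qquad\text{and}\qquad\Delta_\Pi\coloneqq\Delta_{\pi_1}\Delta_{\pi_2}\cdots.
\]
By~\eqref{eq:ell} and Lemma~\ref{lemma:minor}, we have $\ell_\sigma\circ\phi_\Pi=\pm\Delta_\Pi$.
We call $\Delta_\Pi$ a \emph{standard monomial} if $\Pi$ is standard.

\begin{theorem}
\label{thm:null}
Let $\sigma$ be admissible.
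The $\phi_\Pi$, where $\Pi$ ranges over the standard families of shape $\sigma$, form a basis of $(\C[Q^n]\otimes U_\sigma)^{\O(V)}$.
Consequently, each standard monomial of shape $\sigma$ generates a copy of $U_\sigma$, and $\C[Q^n]$ is the direct sum of these copies over all standard families.
\end{theorem}

\begin{proof}
We have $\C[Q^n]=\C[Q^{n-1}]\otimes\C[Q]$.
By complete reducibility and induction on $n$, composition of maps is an isomorphism
\begin{equation}
\label{eq:chains}
\bigoplus_{\tau^\bullet}\;\bigotimes_{c=1}^n\cM(\tau^{c-1},\tau^c)\;\xrightarrow{\ \sim\ }\;(\C[Q^n]\otimes U_\sigma)^{\O(V)},
\end{equation}
where $\tau^\bullet=(\varnothing=\tau^0,\tau^1,\ldots,\tau^n=\sigma)$ ranges over sequences of admissible partitions.
By Proposition~\ref{prop:Pieri}, the tensors $\bigotimes_cM_{\mu^c}$ attached to the standard families of shape $\sigma$ form a basis of the left side.

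Now $\phi_\Pi=\pr_\sigma L_{\mu^n}(v_n)\cdots L_{\mu^1}(v_1)$.
Decompose each intermediate space $T_{\la^c}$ into irreducibles.
By Proposition~\ref{prop:Weyl}(2), the covariant $\phi_\Pi$ has components only in those summands of~\eqref{eq:chains} for which $\tau^c\preceq\la^c$ for all $c$.
Its component in the summand $\la^\bullet$ itself is $\bigotimes_cM_{\mu^c}$.
Each sequence has only finitely many predecessors in this order.
So the $\phi_\Pi$ are unitriangular with respect to a basis, and they form a basis.
The last statement follows because $U_\sigma$ is self-dual.
\end{proof}

The proof gives slightly more, and we record this for Section~\ref{sec:Stanley}.

\begin{corollary}
\label{cor:triangular}
Let $\pi$ and $\rho$ be closed paths, and let $\kappa^c$ be the partition whose columns have lengths $h_c(\pi)$ and $h_c(\rho)$, in some order.
\begin{enumerate}
\item On $Q^n$, the product $\Delta_\pi\Delta_\rho$ is a linear combination of closed standard monomials $\Delta_\Pi$ such that $\la^c\preceq\kappa^c$ for all $c$.
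\item Suppose that $h_c(\pi)\geq h_c(\rho)$ and that $\kappa^c$ is admissible, for all $c$.
Let $M^{(c)}\in\cM(\kappa^{c-1},\kappa^c)$ be the element defined by the moves of $\pi$ and $\rho$ at time $c$.
Then the coefficients of the $\Delta_\Pi$ with $\la^\bullet=\kappa^\bullet$ are, up to sign, the coefficients of $\bigotimes_cM^{(c)}$ in the basis $\bigotimes_cM_{\mu^c}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The invariant $\phi_\pi\phi_\rho$ is a composition through the spaces $T_{\kappa^c}$.
So its components in~\eqref{eq:chains} satisfy $\tau^c\preceq\kappa^c$ for all $c$, and in case (2) its component in the summand $\kappa^\bullet$ is $\bigotimes_cM^{(c)}$.
Both claims now follow from unitriangularity.
\end{proof}

\subsection{Masses and momentum conservation}

Put $P\coloneqq\langle v_1+\cdots+v_n,\,v_1+\cdots+v_n\rangle$.
Eliminating $v_{n+1}$, we have
\[
\cK_m=\C[V^n]/(s_{11}-m_1,\;\ldots,\;s_{nn}-m_n,\;P-m_{n+1}).
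\]
Write $C_\sigma\coloneqq(\C[V^n]\otimes U_\sigma)^{\O(V)}$.
Since $\O(V)$ is reductive, taking covariants commutes with dividing by an ideal generated by invariants.
In particular, $\overline C_\sigma\coloneqq C_\sigma/(s_{11},\ldots,s_{nn})C_\sigma$ is the module in Theorem~\ref{thm:null}.

\begin{lemma}
\label{lemma:lift}
Let $\cB\subset C_\sigma$ consist of covariants that are homogeneous in each $v_i$, and suppose that $\cB$ maps to a basis of $\overline C_\sigma/s_{12}\overline C_\sigma$.
Then $C_\sigma$ is a free module over $\C[s_{11},\ldots,s_{nn},P]$ with basis $\cB$.
Hence $\cB$ is a basis of $(\cK_m\otimes U_\sigma)^{\O(V)}$ for every $m$.
\end{lemma}

\begin{proof}
Since $\C[Q^n]$ is a domain, $s_{12}$ is a nonzerodivisor on the graded module $\overline C_\sigma$.
So the elements $s_{12}^a\beta$, for $a\geq 0$ and $\beta\in\cB$, form a basis of $\overline C_\sigma$.
On $Q^n$ we have $P=2\sum_{i<j}s_{ij}$.
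Thus $P^a\beta$ equals $(2s_{12})^a\beta$ plus terms of the same total degree and of lower degree in the pair $(v_1,v_2)$.
It follows that the $P^a\beta$ also form a basis of $\overline C_\sigma$.

The decomposition of $\C[V]$ into harmonic polynomials shows that $C_\sigma$ is a graded free module over $\C[s_{11},\ldots,s_{nn}]$.
By Nakayama's lemma, the $P^a\beta$ form a basis of this free module.
\end{proof}

\begin{theorem}
\label{thm:covariants}
For every $m\in\C^{n+1}$ and every admissible $\sigma$, the $\phi_\Pi$, where $\Pi$ ranges over the reduced standard families of shape $\sigma$, form a basis of $(\cK_m\otimes U_\sigma)^{\O(V)}$.
They also form a basis of $\overline C_\sigma/s_{12}\overline C_\sigma$, in which all other $\phi_\Pi$ vanish.
\end{theorem}

\begin{proof}
A path $\pi=(I,J)$ that is not reduced has $1\in I$ and $2\in J$.
Deleting these two elements gives a reduced path $\pi^\circ$ with $\phi_\pi=s_{12}\phi_{\pi^\circ}$.
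Doing this to all such paths in a family $\Pi$ replaces the one-row partition $\la^1$ by $\mu^2$, and changes nothing else.
We obtain a reduced family $\Pi^\circ$ with $\phi_\Pi=s_{12}^a\phi_{\Pi^\circ}$, where $a=|\la^1|-|\mu^2|$.
The map $\Pi\mapsto(a,\Pi^\circ)$ is a bijection onto all pairs of a nonnegative integer and a reduced family.

Since $k\geq 3$, one-row partitions are admissible, and dips from height $1$ play no role in Definition~\ref{def:standard}.
So $\Pi$ is standard if and only if $\Pi^\circ$ is.
The second statement now follows from Theorem~\ref{thm:null}, and the first from Lemma~\ref{lemma:lift}.
\end{proof}

The choice $\sigma=\varnothing$ gives the Mandelstam invariants, and $\sigma=(1^k)$ gives the parity-odd invariants.
Taking all $\sigma$ and $m=0$, we obtain one explicit generator $\Delta_\Pi$ for each summand in a decomposition of the ring of~\cite{dMKR} into irreducibles.

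\begin{ex}[$k=4$, $n=5$]
These are six massless particles in four dimensions.
There are nine Mandelstam variables, and we give each of them degree $1$.
The reduced closed families have generating function $(1-t)^{-9}$, as we see by taking $k$ large.
For $k=4$, condition (i) always holds.
Condition (ii) fails exactly when the family contains both of the paths
\[
(\{1,2\},\{4,5\})\qquad\text{and}\qquad(\{1,2,3\},\{3,4,5\}).
\]
These are the two largest closed paths, and their minors have degrees $2$ and $3$.
So the Hilbert--Poincar\'e series is $(1-t^5)/(1-t)^9$, in agreement with the single quintic Gram relation.
\end{ex}

\section{Stanley decompositions and Hilbert--Poincar\'e series}
\label{sec:Stanley}

\subsection{Main result for Mandelstam invariants}

Let $\Omega$ be the finite set of standard reduced closed paths, including the trivial path.
Recall the complexes $\Gamma_\pi$ from Definition~\ref{def:Gamma}.

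\begin{theorem}
\label{thm:main}
Let $k\geq 3$, $n\geq 2$, and $m\in\C^{n+1}$.
The products $\Delta_\pi\,s^G$, where $\pi\in\Omega$ and $G$ is a multiset of arcs whose support lies in $\Gamma_\pi$, form a basis of $\cK_m^{\O(V)}$.
They also form a basis of $\C[V^n]^{\O(V)}$ as a free module over $\C[s_{11},\ldots,s_{nn},P]$.
\end{theorem}

The proof is given in the next subsection.
Sorting the multisets $G$ by their support yields the following.

\begin{corollary}
\label{cor:Stanley}
The ring of Mandelstam invariants has the Stanley decomposition
\[
\cK_m^{\O(V)}=\bigoplus_{\pi\in\Omega}\;\bigoplus_{F\in\Gamma_\pi}\Delta_\pi\,s^F\,\C[s_{ij}\mid(i,j)\in F].
\]
For $m=0$, with each $s_{ij}$ of degree $1$, its Hilbert--Poincar\'e series is
\[
\sum_{\pi=(I,J)\in\Omega}t^{\#I}\sum_{F\in\Gamma_\pi}\Big(\frac{t}{1-t}\Big)^{\#F}.
\]
\end{corollary}

\subsection{A straightening law}

Give the variable $s_{ij}$ the \emph{length} $j-i$.
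For a closed path $\pi$, the minor $\Delta_\pi$ is then homogeneous of length $\len\pi\coloneqq\sum_ch_c(\pi)$.
For a closed family $\Pi$, the product $\Delta_\Pi$ has length $\len\Pi=\sum_c|\la^c|$.
Say that a closed path $\pi'$ is \emph{later} than $\pi$ if $\len\pi'>\len\pi$, or if the lengths are equal and $\pi'$ has fewer dips.

\begin{lemma}
\label{lemma:straighten}
Let $\pi$ be a standard closed path, and let $\rho$ be a closed path that is not compatible with $\pi$.
On $Q^n$, the product $\Delta_\pi\Delta_\rho$ is a linear combination of closed standard monomials $\Delta_\Pi$, each of which satisfies one of the following:
\begin{enumerate}
\item $\len\Pi<\len\pi+\len\rho$;
\item $\len\Pi=\len\pi+\len\rho$, and the first path $\pi_1$ of $\Pi$ is later than $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_\Pi$ occur in the expansion, and use the notation of Corollary~\ref{cor:triangular}.
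We have $\la^c\preceq\kappa^c$ for all $c$.
If (1) fails, then $|\la^c|=|\kappa^c|$ for all $c$.
So $\la^c$ has at most two columns, and
\[
h_c(\pi_1)\geq\max\{h_c(\pi),h_c(\rho)\}\qquad\text{for all $c$.}
\]
If $h_c(\pi_1)>h_c(\pi)$ for some $c$, then (2) holds.
Otherwise $h_c(\pi_1)=h_c(\pi)\geq h_c(\rho)$ and $\la^c=\kappa^c$ for all $c$.
In particular every $\kappa^c$ is admissible.
So $\rho$ satisfies the inequalities (L1), and Corollary~\ref{cor:triangular}(2) applies.

Call a time $c$ \emph{bad} if $\rho$ violates (L2), (L3) or (L4) at $c$.
There is at least one bad time.
At any other time, the moves of $\pi$ and $\rho$ form a standard link $\mu$, and $M^{(c)}=M_\mu$.
In view of (L1), at a bad time one of the following occurs:
\begin{itemize}
\item $\pi$ dips from a height $h$, and $\rho$ is level at height $h$;
\item $\pi$ dips from a height $h>k/2$, and $\rho$ is level at height $k-h$;
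\item $\pi$ is level at height $k/2$, and $\rho$ dips from height $k/2$.
\end{itemize}
In each case $\kappa^{c-1}=\kappa^c$, and $M^{(c)}$ has degree $2$.
By Proposition~\ref{prop:Pieri}, it is a combination of the $M_\mu$ for standard links $\mu$ in which exactly one column dips.

In none of the three cases is there a standard link in which only the first column dips.
In the first and third cases no such link exists, and in the second it is excluded by (a).
In the third case, the link in which only the second column dips is excluded by (b).
There $M^{(c)}=0$, which contradicts the occurrence of $\Delta_\Pi$.

So at each bad time $\pi$ dips and $\pi_1$ is level, while at all other times $\pi_1$ makes the same move as $\pi$.
Hence $\pi_1$ has the same length as $\pi$ and fewer dips.
\end{proof}

We can now pass from standard monomials to ordinary ones.
As in the work of Sturmfels~\cite{Sturmfels} and Conca~\cite{Conca} on determinantal rings, we prove spanning by leading terms and then count.

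\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\coloneqq\C[Q^n]^{\O(V)}/(s_{12})$, which is a graded quotient of $S$.
Let $\cB$ be the collection of products in the theorem.
By Lemma~\ref{lemma:lift}, it suffices to show that $\cB$ is a basis of $B$.

\emph{Spanning.}
We show that $\Delta_\pi s^G$ lies in the span of $\cB$, for every $\pi\in\Omega$ and every multiset $G$ of arcs.
This suffices, because $\pi$ may be trivial.
We use induction, first on the length of $\Delta_\pi s^G$, then on $\pi$ starting from the latest paths, and then on $s^G$ in the term order.

If the support of $G$ lies in $\Gamma_\pi$, there is nothing to prove.
Otherwise, by Corollary~\ref{cor:GB} and Lemma~\ref{lemma:ideal}, in $S$ we can write
\[
s^G=\Delta_\rho\,s^{G'}+(\text{a combination of smaller monomials of the same length}),
\]
where $\rho$ is not compatible with $\pi$.
The smaller monomials are handled by induction.
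Expand $\Delta_\pi\Delta_\rho$ by Lemma~\ref{lemma:straighten}.
By Theorem~\ref{thm:covariants}, only reduced families $\Pi$ survive in $B$.
Each resulting term $\Delta_\Pi s^{G'}$ is a combination of products $\Delta_{\pi_1}s^{G''}$ with $\pi_1\in\Omega$.
Either these have smaller length, or they have the same length and $\pi_1$ is later than $\pi$.
So induction applies to them as well.

\emph{Counting.}
First apply Theorem~\ref{thm:covariants} to a space of dimension greater than $n$.
There the ring $B$ is $S$ itself, and every closed family is standard, since closed paths have heights at most $n/2$.
So the products $\Delta_R$, for all reduced closed families $R$, form a basis of $S$.

Now return to the given $k$, and fix $\pi\in\Omega$.
By Lemma~\ref{lemma:ideal}, the ring $S/\fa_\pi$ is spanned by those $\Delta_R$ in which every path is compatible with $\pi$.
By Lemma~\ref{lemma:compatible}, placing $\pi$ in front of $R$ identifies these families with the reduced closed standard families whose first path is $\pi$.
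By Corollary~\ref{cor:GB}, the $s^G$ with support in $\Gamma_\pi$ form a basis of $S/\fa_\pi$.
Hence, in each degree, the elements of $\cB$ attached to $\pi$ are no more numerous than the reduced closed standard monomials with first path $\pi$.

Summing over $\pi$ and using Theorem~\ref{thm:covariants}, we find that $\cB$ has at most $\dim B_d$ elements of degree $d$.
Since $\cB$ spans $B$, it is a basis.
\end{proof}

\begin{ex}[$k=3$, $n=4$]
For five particles in three dimensions, $\Omega$ has nine elements.
The table lists each $\Delta_\pi$, the variables allowed in $s^G$, and the contribution to the Hilbert--Poincar\'e series.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\Delta_\pi & \text{variables in } s^G & \text{contribution}\\ \hline
1 & \text{none} & 1\\
s_{23} & s_{23} & t/(1-t)\\
s_{34} & s_{34} & t/(1-t)\\
s_{13} & s_{13},s_{23} & t/(1-t)^2\\
s_{23}s_{34} & s_{23},s_{34} & t^2/(1-t)^2\\
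s_{24} & s_{23},s_{24},s_{34} & t/(1-t)^3\\
s_{13}s_{34} & s_{13},s_{23},s_{34} & t^2/(1-t)^3\\
s_{14} & \text{any, but not both $s_{13}$ and $s_{24}$} & t(1+t)/(1-t)^4\\
s_{13}s_{24}-s_{14}s_{23} & \text{any, but not both $s_{13}$ and $s_{24}$} & t^2(1+t)/(1-t)^4
\end{array}
\]
The sum is $(1-t^4)/(1-t)^5$, as it must be for a quartic hypersurface in five variables.
\end{ex}

\begin{rem}
Let $y_0,\ldots,y_n$ be points of $V$, and put $v_i=y_i-y_{i-1}$.
Then $\C[V^n]^{\O(V)}$ is the coordinate ring of the Cayley--Menger variety of their squared distances.
The functions $s_{11},\ldots,s_{nn},P$ are the squared side lengths of the polygon $y_0y_1\cdots y_n$.
So Theorem~\ref{thm:main} also gives a basis of the Cayley--Menger ring as a free module over the squared side lengths, in every dimension $k\geq 3$.
\end{rem}

\end{document}
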